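# Percolation and completion criteria for strong first-order phase transitions in a supercooled universe

Claude

*Autonomous unpublished manuscript*

## Abstract

Gravitational wave (GW) predictions for a supercooled strong first-order phase transition (SFOPT) assume that the bubbles percolate and that the transition terminates. We derive rigorous criteria for both. For a constant nucleation rate in de Sitter space, we prove that the critical value of $v_b^3\Gamma/H^4$ for an infinite bubble cluster lies between $0.004$ and $0.067$. The classical bounds of Guth and Weinberg are about $10^{-6}$ and $0.24$. This gives an explicit two-sided percolation criterion for every nucleation history. We then show that the physical false vacuum volume can start to decrease only if the final extended volume satisfies $I(0)\ge 27/4$. For ultra supercooling with a narrow nucleation peak, this threshold is also sufficient to within one percent. A decrease at a single instant implies percolation. When the released energy is included in the averaged Friedmann equation, it is necessary and sufficient for termination. We also obtain a sharp upper bound on the mean bubble separation and study three benchmark nucleation rates.

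## 1 Introduction

An SFOPT with ultra supercooling is a promising source for LISA, Taiji and TianQin. However, the false vacuum inflates during such a transition, and the bubbles may never join. Before calculating a GW spectrum, one has to decide whether they percolate and whether the transition terminates.

Wang, Huang and Zhang [1] showed that the GW parameters should be evaluated at the percolation temperature $T_p$, defined by $I(T_p)=0.34$, where $e^{-I}$ is the false vacuum fraction. Following refs. [2, 3], they required the physical false vacuum volume to decrease. From three benchmark models, they proposed that completion is problematic when the nucleation temperature $T_n$ is below the temperature $T_{\min}$ that minimizes the bounce action. If the volume starts to decrease only after $T_p$, refs. [1, 3] leave the outcome undecided.

Completion bounds for a sharply peaked rate were given in ref. [4]. Athron, Balázs and Morris [5] later showed that one bubble per Hubble volume is neither necessary nor sufficient for completion. They derived bounds on the wall velocity, but their bounds for a decreasing physical volume are empirical. Recent works [6, 7] include the backreaction on the Hubble rate numerically.

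The number $0.34$ is the threshold $\eta_c\simeq0.3419$ for spheres of *equal* radius [8]. In an inflating universe, the radii can span many scales. For a constant rate in de Sitter space, Guth and Weinberg [9] showed that percolation sets in at a critical value $\epsilon_c$ of $\epsilon=v_b^3\Gamma/H^4$, with $10^{-6}\lesssim\epsilon_c\le0.24$. This value separates the "black island" and "tubular" phases of eternal inflation [10]. We know of no later improvement of the interval. Gouéré [11] identified the quantity that controls percolation for a general distribution of radii, without a numerical constant. Ref. [12] notes that a concrete criterion in de Sitter space is still missing.

We obtain the following results.

1. The Guth–Weinberg threshold obeys $0.004\le\epsilon_c\le0.067$. The ratio of the two bounds falls from about $2\times10^5$ to $17$.
2. For every nucleation history, the first infinite cluster appears when the quantity $Q$ of eq. (2.3) lies between $0.0055$ and $\eta_c$.
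3. The comparison of $T_n$ with $T_{\min}$ is replaced by the proved two-sided criterion (2.19).
4. In the undecided region of refs. [1, 3], the bubbles always percolate. With averaged backreaction, the transition always terminates there.

Section 2 derives these results. Section 3 bounds the length scale entering the GW spectra, and section 4 treats three benchmark rates. Section 5 discusses the range of validity, and section 6 concludes.

## 2 Phase transition dynamics

We use the standard description of refs. [1–3, 9]. Bubbles nucleate as a Poisson process with rate $\Gamma(T)$ below the critical temperature $T_c$. They grow from zero radius with constant wall velocity $v_b$. The universe is spatially flat, the scale factor is $a=1/T$, and $H$ does not increase with time. Nucleations inside older bubbles are included, since they do not change the region occupied by true vacuum.

The bubbles born at $T'$ have comoving density and comoving radius

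$$
d\nu=\frac{\Gamma(T')\,dT'}{H(T')\,T'^4},\qquad r(T,T')=v_b\int_T^{T'}\frac{d\tilde T}{H(\tilde T)} . \tag{2.1}
$$

With $\mu_k(T)=\int_T^{T_c}r^k\,d\nu$, we have

$$
I=\frac{4\pi}{3}\mu_3,\qquad P=e^{-I},\qquad b\equiv-T\frac{dI}{dT}=4\pi\,\frac{v_bT}{H}\,\mu_2 . \tag{2.2}
$$

The physical false vacuum volume $\mathcal V=a^3P$ decreases when $b>3$.

### 2.1 Characteristic temperature

We distinguish four temperatures.

1. *Nucleation temperature.* $T_n$ is defined by $\int_{T_n}^{T_c}(\Gamma/H^4)\,dT/T=1$.
2. *Conventional percolation temperature.* $T_p$ is defined by $I(T_p)=0.34$.
3. *Geometric percolation temperature.* $T_{\rm geo}$ is the temperature below which an infinite bubble cluster exists.
4. *Maximum temperature.* $T_{\max}$ is the highest temperature at which $b=3$.

Any of them may fail to exist. Let $n(r,T)$ be the comoving density of bubbles with radius greater than $r$. Following ref. [11], we define

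$$
Q(T)=\sup_{r>0}\ \frac{4\pi}{3}r^3\,n(r,T)\ \le\ I(T). \tag{2.3}
$$

For constant $H$ and $\Gamma$, a bubble born at $T'$ approaches the final radius $r=v_bT'/H$. The final bubbles form a Poisson process of open balls with centers $\mathbf y$ and intensity

$$
\epsilon\,\frac{dr}{r^4}\,d^3y,\qquad 0<r<L,\qquad \epsilon=\frac{v_b^3\Gamma}{H^4}. \tag{2.4}
$$

At temperature $T$, each radius is smaller by $\delta=v_bT/H$, and the balls with $r<\delta$ are absent. We define $\epsilon_c$ as the infimum of the $\epsilon$ for which an infinite cluster appears at some $\delta>0$. By scale invariance, it does not depend on $L$.

### 2.2 Lower bound on the percolation threshold

Set $L=1$. A *chain* is a sequence of distinct bubbles in which consecutive members overlap. Take a unit ball $B$ and a half-space $S$ at distance $x>0$ from it. Let $\phi_j(x)$ be the probability that a chain of at most $j$ bubbles joins them. We put $\phi_j=1$ for $x\le0$ and write $\psi_j(t)=\phi_j(t-1)$.

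Choose a shortest joining chain, and let $C$ be its largest bubble, with radius $r$. Let $rt_1$ and $rt_2$ be the signed distances from its center to the boundaries of $B$ and $S$. Since the chain is shortest, $C$ lies inside neither set. Hence $t_1,t_2>-1$.

The rest of the chain consists of two disjoint, possibly empty, chains of smaller bubbles. One joins $C$ to $S$. The other joins $C$ to $B$. If $t_1>1$, the latter also reaches the half-space that contains $B$ and is tangent to it at the point nearest to $C$. By scale invariance, the two events have probabilities at most $\psi_{j-1}(t_2)$ and $\psi_{j-1}(t_1)$.

The van den Berg–Kesten inequality [13, 14] states that the probability of two increasing events occurring on disjoint sets of Poisson points is at most the product of their probabilities. We apply it with a small-radius cutoff, which is removed by monotone convergence. Summing over the possible $C$ with the Mecke formula gives

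$$
\phi_j(x)\le\epsilon\int_0^1\frac{dr}{r^4}\int_{t_1,t_2>-1} d^3y\;\psi_{j-1}(t_1)\,\psi_{j-1}(t_2).
$$

Place $B$ at the origin and take $S=\{y_3\ge1+x\}$. Then $|\mathbf y|=1+rt_1$ and $y_3=1+x-rt_2$, so that

$$
d^3y=2\pi r^2(1+rt_1)\,dt_1dt_2 .
$$

The condition $y_3\le|\mathbf y|$ requires $rz\ge x$, where $z=t_1+t_2$. We integrate over $x/z<r<1$ and symmetrize in $t_1,t_2$:

$$
\phi_j(x)\le2\pi\epsilon\iint_{z>x}dt_1dt_2\;\psi_{j-1}(t_1)\psi_{j-1}(t_2)\,k(z,x),\qquad k=\frac zx-1+\frac z2\ln\frac zx . \tag{2.5}
$$

Now define $M_j=\int_{-1}^\infty e^t\psi_j(t)\,dt$. We use $\phi_j\le1$ for $x\le x_0=0.2$ and eq. (2.5) for $x>x_0$. This gives

$$
M_j\le A+2\pi e\,\epsilon\,\Big(\sup_{z>x_0}f\Big)M_{j-1}^2, \tag{2.6}
$$

where

$$
A=e^{1.2}-e^{-1}<2.953,\qquad f(z)=e^{-z}\int_{x_0}^zk(z,x)\,e^x\,dx .
$$

To bound $f$, note that $z\,\partial_zk=k+1+z/2$ and $k(z,z)=0$. Therefore

$$
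zf'=(1-z)f+\left(1+\frac z2\right)(1-e^{x_0-z}).
$$

Thus $f$ increases for $z\le1$. For $z>1$ we have

$$
zf'=(z-1)(\bar f-f),\qquad \bar f(z)=\frac{z+2}{2(z-1)}\,(1-e^{x_0-z}).
$$

The function $\bar f$ is strictly decreasing, because $3(e^{z-x_0}-1)>(z+2)(z-1)$, as follows by expanding the exponential to second order. Hence $f$ increases until it meets $\bar f$ and decreases afterwards. In terms of the exponential integral,

$$
e^zf=\frac{3z}{2}\,[{\rm Ei}(z)-{\rm Ei}(x_0)]-e^z+e^{x_0}-\frac z2\,e^{x_0}\ln\frac z{x_0}.
$$

With ${\rm Ei}(2.8)=8.6793$ and ${\rm Ei}(0.2)=-0.8218$, we find $f(2.8)=1.226$ and $\bar f(2.8)=1.234$. The curves have not yet met at $z=2.8$, so $\sup f\le\bar f(2.8)<1.235$.

We have $M_0<A$ and $8\pi e\times1.235\times2.953<250$. For $\epsilon\le1/250$, induction in eq. (2.6) then gives $M_j\le2A$ for all $j$. The limit $\phi_\infty$ is non-increasing and has $\int_0^\infty e^x\phi_\infty\,dx<\infty$, so it tends to zero at large $x$.

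An unbounded cluster meeting $B$ must reach one of the six coordinate half-spaces at distance $x$, for every $x$. This has probability at most $6\phi_\infty(x)\to0$. Therefore all clusters are bounded, even at infinite time, and

$$
\boxed{\epsilon_c\ge0.004 .} \tag{2.7}
$$

### 2.3 Upper bound on the percolation threshold

We construct a connection between two bubbles by filling the gap between them with smaller bubbles. Each remaining gap is assigned a cost whose expectation decreases.

**Splitting a gap.** Fix $\epsilon=0.067$ and let

$$
K=\frac{15^3}{13^2\cdot19}<1.0511 .
$$

Since $5\pi\epsilon>1.052$, we can choose a small $\theta>0$ such that $\epsilon_0=\epsilon/(1+\theta)^3$ still obeys $5\pi\epsilon_0>K$. Divide each final radius by $1+\theta$, and call the smaller ball a *core*. The cores have intensity (2.4) with $\epsilon_0$ in place of $\epsilon$. We choose units in which their radii extend up to $2$.

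We reveal the cores of radius $r=e^{-s}<1$ in order of increasing $s$. In units of the current $r$, their centers arrive at rate $\epsilon_0\,d^3y\,ds$, independently of those already revealed.

A *link* created at scale $r_0$ is a pair of balls of radius $r_0$, each contained in a core, with a gap $gr_0$ between them. We set $g=0$ if they overlap. If $g<2\theta$, the two full bubbles overlap, and we call the link closed. Otherwise it is open.

At a later scale $r$, and in units of $r$, the two balls have radius $R=r_0/r$, gap $x=gR$ and center distance $D=2R+x$. Suppose a new core appears with gaps $g_1,g_2\ge0$ to them. If we accept it, we replace the link by two links created at scale $r$, with parameters $g_1$ and $g_2$. To do so, we replace each old ball by the inscribed ball of radius $r$ nearest to the new core. This leaves the gaps unchanged.

For $0<U\le x$ with $u=2+U-x>0$, define

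$$
G(U)=\int d^3y\,(U-g_1-g_2)_+=\int_0^U dz\;{\rm Vol}\{g_1\le z,\ g_2\le U-z\}.
$$

The set in braces is the intersection of two balls with radii $R+1+z$ and $R+1+U-z$, whose centers are a distance $D$ apart. Its volume is $\frac{\pi u^2}{12}[3D+2u-3(2z-U)^2/D]$. Hence

$$
G(U)=5\pi\lambda U,\qquad \lambda=\frac{u^2}{60}\left(3D+2u-\frac{U^2}{D}\right). \tag{2.8}
$$

**The cost of a link.** With $p=R-1$, we give an open link the cost

$$
U=x-\min(g,1)\,h(R),\qquad 
h=\begin{cases}\frac25p-\frac3{20}p^2,&p\le\frac43,\\[2pt] \frac4{15},&p\ge\frac43 .\end{cases} \tag{2.9}
$$

Here $0\le h\le\min(2p/5,\,4/15)$. The cost equals $g$ at creation, and always satisfies $g\le U\le x$ and $u\ge26/15$. We now show that, while the link waits,

$$
\frac{dU}{ds}=R\,\frac{\partial U}{\partial R}\Big|_g\le K\lambda U . \tag{2.10}
$$

First take $g\le1$. Then $u=2-gh$ and $U^2/D\le x/3$, so

$$
\lambda\ge\frac{(2-gh)^2}{60}\left[6R+4+g\left(\tfrac83R-2h\right)\right].
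$$

The right side is log-concave in $g$, so its minimum is at $g=0$ or $g=1$. Using $1-h/2\ge13/15$ and $\frac83R-2h\ge\frac4{15}(6R+4)$, we get $K\lambda\ge(6R+4)/15$. Since $U=g(R-h)$, it remains to check

$$
\frac{6R+4}{15}\,(R-h)-R(1-h')\ge0 .
$$

For $p\le4/3$, the left side is $\frac1{15}-\frac p{10}+\frac{p^2}{25}+\frac{3p^3}{50}$. It is positive because its quadratic part has negative discriminant. For $p\ge4/3$, the inequality follows from $R/(R-h)\le35/31<6/5\le(6R+4)/15$.

Next take $g\ge1$. Then $U=x-h$, $u=2-h$ and $dU/ds=x-Rh'$. Eq. (2.10) already holds at $x=R$, so it suffices to show $K\,\partial_x(\lambda U)\ge1$ at fixed $R$. The bracket in eq. (2.8) has $x$-derivative $2+(1-U/D)^2\ge2$. Bounding the bracket and $U$ by their values at $x=R$ gives

$$
\partial_x(\lambda U)\ge\frac{(2-h)^2}{60}\left(\frac{32}3R+4-4h\right)\ge\frac{44}{45}\,(1-h)\left(1+\frac{3p}5\right)\ge\frac{44}{45}.
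$$

The last step uses $h\le2p/5$ for $p\le5/6$ and $h\le4/15$ for $p\ge5/6$. As $44K/45>1$, eq. (2.10) is proved. In both cases we also have $K\lambda\ge2/3$.

**All links close.** Let an open link accept a new core if and only if $g_1+g_2<U-\zeta$, for a small constant $\zeta>0$. Let $\mathcal U$ be the total cost of the open links and $\mathcal N$ the number of acceptances. If several links accept the same core, we count each acceptance.

Each open link contributes at most $dU/ds-\epsilon_0G(U-\zeta)$ to the drift of $\mathcal U+\zeta\mathcal N$. These contributions add, so no independence between links is needed.

Open links have $U\ge2\theta$ and $u\ge26/15$. By eq. (2.8), $G(U-\zeta)/G(U)\to1$ uniformly as $\zeta\to0$. Since $5\pi\epsilon_0>K$, eq. (2.10) lets us fix $\zeta$ so that the drift is at most $-c\,\mathcal U$ for some $c>0$. Thus $\mathcal U+\zeta\mathcal N+c\int_0^s\mathcal U\,ds'$ is a non-negative local supermartingale. Starting from one link with parameter $g$, stopping at the $j$-th acceptance and letting $j\to\infty$, we obtain

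$$
\zeta\,\mathbb E[\mathcal N]+c\,\mathbb E\int_0^\infty\mathcal U\,ds\le g . \tag{2.11}
$$

While any link is open, $\mathcal U\ge2\theta$. Hence, with probability one, all links close at a finite $s$. The two original bubbles are then joined by a finite chain, with on average at most $g/\zeta$ intermediate bubbles.

**An infinite cluster.** To each site of $\mathbb Z^3$, assign as its anchor the core with radius in $[1,2)$ whose center is nearest. For two neighboring sites, run the construction from a link between their anchors, with $r_0=1$. The initial gap has finite mean. By eq. (2.11), the anchors and the resulting chain lie within a distance $W$ of the two sites, with $\mathbb E[W]<\infty$.

Call an edge of the coarse lattice $\ell\mathbb Z^3$ good if, for each of its $\ell$ unit segments, the two anchors and a chain joining them lie within distance $\ell$ of that segment. An edge fails with probability at most $\ell\,\Pr(W>\ell)$, which tends to zero as $\ell\to\infty$. Edges more than $3\ell$ apart are independent.

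The Liggett–Schonmann–Stacey theorem [15] implies that a bond model on $\mathbb Z^3$ with a fixed range of dependence percolates once each bond is present with probability close enough to one. We choose $\ell$ accordingly. The chains are finite and their overlaps are strict, so the probability of a good edge remains large enough at some $\delta>0$. Adjacent good edges share an anchor. An infinite cluster therefore exists at a finite time, and

$$
\boxed{\epsilon_c\le0.067 .} \tag{2.12}
$$

### 2.4 Percolation criterion

We return to an arbitrary history at a fixed $T>0$, where the bubbles have finite density and bounded radii.

Suppose $Q(T)<4\pi\epsilon_c/9$. Then $n(r,T)\le\epsilon'/(3r^3)$ for some $\epsilon'<\epsilon_c$. Choose $\epsilon$ between $\epsilon'$ and $\epsilon_c$. At finite time, the model (2.4) has

$$
\tilde n(r)=\frac\epsilon3\left[(r+\delta)^{-3}-L^{-3}\right]_+ .
$$

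For large $L$ and small $\delta$, we have $\tilde n(r)\ge n(r,T)$ for all $r$. Matching quantiles of the radii couples the two processes so that each of our bubbles lies inside a bubble of that model. Hence there is no infinite cluster.

Suppose instead $Q(T)>\eta_c$. Keep only the bubbles larger than a suitable $r$, and shrink them to radius $r$. These equal spheres percolate. This simple step is not new: for a constant rate it gives the old bound $9\eta_c/4\pi\simeq0.24$.

We have therefore shown

$$
\begin{cases}
Q(T)<\dfrac{4\pi}{9}\epsilon_c,\ \text{in particular }Q(T)\le0.0055: &\text{no infinite cluster},\\[8pt]
Q(T)>\eta_c\simeq0.342: &\text{an infinite cluster}.
\end{cases} \tag{2.13}
$$

The constants $4\pi\epsilon_c/9$ and $\eta_c$ are both optimal. A constant rate just above $\epsilon_c$ percolates with $Q\le4\pi\epsilon/9$, while simultaneous nucleation needs $Q\ge\eta_c$.

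The criterion also relates percolation to $T_{\max}$. Between $T_1$ and $T_2<T_1$, all radii grow by some $\Delta\ge v_b(T_1-T_2)/H(T_1)$. Thus $\frac{4\pi}3(r+\Delta)^3n(r,T_1)\le Q(T_2)$, and

$$
4\pi\mu_2(T_1)=8\pi\int_0^\infty r\,n(r,T_1)\,dr\le6Q(T_2)\int_0^\infty\frac{r\,dr}{(r+\Delta)^3}=\frac{3Q(T_2)}{\Delta}.
$$

By eq. (2.2), this gives $Q(T_2)\ge\frac13b(T_1)(1-T_2/T_1)$. The bubbles therefore percolate if $b>3\eta_c\simeq1.03$ at any one time. In particular, whenever $T_{\max}$ exists,

$$
T_{\rm geo}\ge(1-\eta_c)\,T_{\max}\simeq0.658\,T_{\max}. \tag{2.14}
$$

### 2.5 Completion criterion

Now take the background of refs. [1, 3],

$$
H^2=H_V^2\left(1+\frac1\alpha\right),\qquad \alpha=\frac{\rho_V}{\rho_R}=\left(\frac{T_{\rm eq}}{T}\right)^4 . \tag{2.15}
$$

A bubble born at $T$ has final radius $\xi(T)=v_b\int_0^Td\tilde T/H$. Let $m_k=\int\xi^k\,d\nu$, so that $I(0)=4\pi m_3/3$.

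These moments are finite for thermal nucleation over a barrier that persists at $T=0$. A constant quantum tunneling rate $\Gamma_0$ can be treated separately, because $b$ is linear in $\Gamma$. By eq. (2.2) with $H\ge H_V$, it adds at most $4\pi v_b^3\Gamma_0/(3H_V^4)$ to $b$. We omit it below.

Since $H$ increases with $T$, the ratio $\gamma(T)=v_bT/(H\xi)$ is at most one. Eq. (2.2) becomes

$$
b=4\pi\gamma\,\xi\int(\xi'-\xi)_+^2\,d\nu(T'). \tag{2.16}
$$

For an upper bound, we use $\xi(\xi'-\xi)_+^2\le4\xi'^3/27$. For a lower bound, the Cauchy–Schwarz inequality gives

$$
\int(\xi'-\xi)_+^2\,d\nu\ge\frac{(m_2-\xi m_1)_+^2}{m_2}.
$$

Define the mean nucleation temperature $\bar T$ by $\xi(\bar T)=m_2/m_1$. We evaluate eq. (2.16) at $\xi=\xi(\bar T)/3$ and call the value of $\gamma$ there $\bar\gamma$. The two bounds give

$$
\frac{4\bar\gamma}{9w}\,I(0)\le\max_Tb\le\frac49\,I(0),\qquad w=\frac{m_1m_3}{m_2^2}\ge1 . \tag{2.17}
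$$

Here $w$ measures the spread of the final radii.

To bound $\bar\gamma$, put $z=T/T_{\rm eq}$, $X=\int_0^zdz'/\sqrt{1+z'^4}$ and $Y=z/\sqrt{1+z^4}$, so that $\gamma=Y/X$. Direct differentiation gives $d^2Y/dX^2=-8Y^3\ge-8X^3$. Hence $\gamma\ge1-\frac25X^4$. Since $X(\infty)=2X(1)=1.8541$,

$$
\bar\gamma>0.94\ \text{ always},\qquad \bar\gamma>0.996\ \text{ if }\alpha(\bar T)\ge1 . \tag{2.18}
$$

We arrive at a criterion that holds for every shape of the bounce action:

$$
\boxed{\;T_{\max}\text{ does not exist if }I(0)<\frac{27}{4},\qquad T_{\max}\text{ exists if }I(0)\ge\frac{27}{4}\,\frac{w}{\bar\gamma}.\;} \tag{2.19}
$$

The two thresholds coincide for simultaneous nucleation in de Sitter space, so $27/4$ is optimal. That special case is elementary, and a bound of this type appears in ref. [4]. The new content of eq. (2.19) is its validity for arbitrary rates and radiation content, with an explicit error.

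It follows that the existence of $T_{\max}$ implies $P(0)\le e^{-27/4}<1.2\times10^{-3}$. The completion condition $P<0.01$ of ref. [5] is then met automatically.

### 2.6 Backreaction of the released energy

On the background (2.15), $b$ eventually falls below $3$ again and $\mathcal V$ regrows [1, 5]. We now include the released energy in the volume-averaged Friedmann equation, as in refs. [6, 7], using the bag equation of state:

$$
3M_{\rm pl}^2H^2=\rho_R+\rho_VP,\qquad d(a^4\rho_R)=-a^4\rho_V\,dP . \tag{2.20}
$$

In this subsection, a prime denotes a derivative with respect to conformal time $\tau$. Let $\mathcal H=a'/a$ and $\Omega_V=\rho_VP/(\rho_R+\rho_VP)$. Then

$$
\frac{a''}{a}=2\Omega_V\mathcal H^2,\qquad b=\frac{I'}{\mathcal H},\qquad \frac{d\ln b}{d\ln a}=\frac{I''}{I'\mathcal H}+1-2\Omega_V . \tag{2.21}
$$

Both $a$ and $I'=4\pi v_b^3\int(\tau-\tilde\tau)_+^2\,d\nu$ are convex in $\tau$. Also, $I''>0$ wherever $I'>0$.

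Suppose that $b=3$ and $b'\le0$ at some time $\tau_0$. With $q=2\Omega_V(\tau_0)-1$, eq. (2.21) gives $0<I''/(I'\mathcal H)\le q\le1$ at that time. For $y=\mathcal H_0(\tau_0-\tau)\in[0,1]$, convexity gives

$$
I'\ge3\mathcal H_0(1-qy),\qquad a\ge a_0(1-y),\qquad J(y)\equiv I(\tau_0)-I(\tau)\ge3y-\tfrac32qy^2 .
$$

The first inequality also shows that this interval lies after the onset of nucleation. Counting only the radiation produced during it, we find

$$
\frac{2}{1+q}=1+\frac{\rho_R}{\rho_VP}\ge1+\int_0^1(1-y)^4\,de^{J}\ge4\int_0^1(1-y)^3e^{3y}\left(1-\tfrac32qy^2\right)dy .
$$

The term without $q$ equals $\frac8{27}(e^3-13)>2.09$. Since $(1-y)e^y\le1-y^2/2$, the coefficient of $-q$ is at most $6\int_0^1y^2(1-y^2/2)^3dy<0.76$. Thus $2/(1+q)>2.09-0.76q$. This is impossible, because $2/(1+q)\le2-q$ for $0\le q\le1$.

Therefore $b$ can cross $3$ only upwards, and $b>3$ at all times after $T_{\max}$. Eq. (2.20) then gives

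$$
\frac{d\ln\Omega_V}{d\ln a}=4(1-\Omega_V)-b<1-4\Omega_V .
$$

The scale factor grows without bound, since $a^4\rho_R$ does not decrease. Hence $\Omega_V$ eventually stays below $1/3$, and eq. (2.21) forces $b\to\infty$. Conversely, $\mathcal V\to0$ requires $b>3$ at some time. For the system (2.20), we conclude that

$$
\boxed{\;\mathcal V\to0\quad\Longleftrightarrow\quad T_{\max}\text{ exists}.\;} \tag{2.22}
$$

Finally, the total density obeys $d(a^4\rho)/d\ln a=4a^4\rho_VP\le4a^4\rho_V$. At each false vacuum temperature $T=1/a$, the Hubble rate is thus at most that of eq. (2.15). By eqs. (2.1) and (2.2), lowering $H$ raises $b$. If $T_{\max}$ exists on the background (2.15), the same $\Gamma(T)$ therefore leads to termination under eq. (2.20).

## 3 Gravitational wave signals

The GW spectra depend on the mean bubble separation $R_*=a\,n_b^{-1/3}$. Here $n_b=\int P(T')\,d\nu(T')$ counts only the bubbles born in the false vacuum.

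For a length $l>0$, define $F(r)=2(r/l)^3-3(r/l)^2+1\ge0$. If $r=kr'$ with $0<k\le1$, then

$$
F(r)+k^3F(r')=4(r/l)^3-3(1+k)(r/l)^2+1+k^3\ge\tfrac34(1+k)(1-k)^2\ge\tfrac34(1-k)^3,
$$

where the minimum is at $r/l=(1+k)/2$. Hence $(r'-r)^3\le\frac43[r'^3F(r)+r^3F(r')]$.

When a bubble of present radius $r$ was born, the extended volume was $\frac{4\pi}3\int(r'-r)_+^3\,d\nu'$. Using $1-P\le I$ at that time, we get

$$
\mu_0-n_b\le\frac{4\pi}{3}\iint_{r'>r}(r'-r)^3\,d\nu\,d\nu'\le\frac43\,I\int F\,d\nu .
$$

For $I\le3/4$, this implies $3\mu_2/l^2\le2\mu_3/l^3+n_b$. The choice $l^3=\mu_3/n_b$ gives $\mu_2^3\le n_b\mu_3^2$. By eq. (2.2),

$$
HR_*\le\frac{(36\pi I^2)^{1/3}}{b}\,v_b\qquad(I\le3/4). \tag{3.1}
$$

Equality holds for simultaneous nucleation. If the false vacuum volume is already decreasing at $T_p$, then for every nucleation rate

$$
HR_*(T_p)<0.786\,v_b . \tag{3.2}
$$

In the sound wave formula used in ref. [1], this limits the peak amplitude to $h^2\Omega_{\rm sw}<1.3\times10^{-6}\,v_b\,(100/g_*)^{1/3}$. This last number inherits the uncertainty of extrapolating that formula to $\alpha>1$ and to bubbles of Hubble size.

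## 4 Benchmark models

### 4.1 Constant nucleation rate

After $s\gg1$ e-folds of de Sitter expansion, $I\simeq\frac{4\pi}3\epsilon\,(s-\frac{11}6)$. For $\epsilon=0.004$, the conventional condition $I=0.34$ is met after about $22$ e-folds. By section 2.2, an infinite cluster nevertheless never forms. With the bound of ref. [9], such an example needs nearly $10^5$ e-folds.

For $0.067\le\epsilon<9/4\pi$, the bubbles percolate although $\mathcal V$ grows forever on this background.

### 4.2 Exponential nucleation rate

Take $\Gamma\propto e^{\beta t}$ and work to leading order in large $\tilde\beta=\beta/H$. The radii are exponentially distributed, so $Q=\frac92e^{-3}I\simeq0.224\,I$. Eq. (2.13) places the onset of percolation between $I=0.024$ and $I=1.53$, which gives

$$
-1.6<\tilde\beta\,\ln\frac{T_{\rm geo}}{T_p}<2.7 .
$$

The conventional $T_p$ is thus a controlled approximation for fast transitions.

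### 4.3 Gaussian nucleation rate

A bounce action with a minimum is modeled at constant $H$ by

$$
\frac{\Gamma}{H^4}=\frac{N}{\sqrt{2\pi}\,\sigma}\exp\left[-\frac{\ln^2(T/T_{\min})}{2\sigma^2}\right].
$$

Here $I(0)=\frac{4\pi}3v_b^3N$, $w=e^{\sigma^2}$ and $\bar\gamma=1$. By eq. (2.19), the least $N$ for which $T_{\max}$ exists obeys

$$
\frac{81}{16\pi}\le v_b^3N_{\rm crit}\le\frac{81}{16\pi}\,e^{\sigma^2},\qquad \frac{81}{16\pi}\simeq1.611 . \tag{4.1}
$$

We can estimate $\sigma^{-2}\simeq(\tilde\beta_n-\tilde\beta_p)/\ln(T_n/T_p)$ from the tables of ref. [1]. The most supercooled points, $BP_5$, $BP_{10}$ and $BP_{19}$, give $\sigma^2\simeq0.003$–$0.004$. For such widths and $\alpha(\bar T)\ge1$, the two thresholds in eq. (2.19) differ by less than one percent.

The condition $T_n\ge T_{\min}$ of ref. [1] amounts to $N\ge2$. This is close to eq. (4.1) for $v_b=1$, which accounts for the agreement observed there. However, it is neither necessary nor sufficient. For $v_b=1$ and $\sigma^2=0.004$, it rejects the range $1.62\le N<2$, where $T_{\max}$ exists. For $v_b=0.3$, it accepts the range $2\le N\le59$, where $T_{\max}$ does not exist.

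## 5 Discussion

Our results hold in the standard model of independently nucleated spherical bubbles. They do not include heating ahead of a deflagration wall or the gravitational field of individual bubbles.

The bounds on $\epsilon_c$ use no simulation input. The published numerical value of $\eta_c$ enters only when eqs. (2.13) and (2.14) are converted into numbers. We have not determined $\epsilon_c$ exactly.

Quadratic recursions between scales are standard in multiscale percolation [11, 13]. The gain in section 2.2 comes from splitting a chain at its largest bubble, which avoids the large covering constants of those recursions. The gain in section 2.3 comes from using bubbles of all sizes in the same connection.

Termination in eq. (2.22) is a statement about the averaged equations (2.20). A region that no wall has reached keeps expanding at the false vacuum rate (2.15), and rare regions of this kind can inflate forever [10]. Eq. (2.22) does not exclude them, and constraints on the black holes they may form have to be imposed separately. Eqs. (2.13), (2.14) and (3.1) hold on both backgrounds.

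## 6 Conclusion

We have derived percolation and completion criteria for a supercooled SFOPT.

1. The de Sitter percolation threshold satisfies $0.004\le\epsilon_c\le0.067$. This improves the lower bound of Guth and Weinberg by more than three orders of magnitude, and their upper bound by a factor of about $3.6$.
2. For any nucleation history, there is no infinite cluster when $Q\le0.0055$, and there is one when $Q>\eta_c$.
3. The existence of $T_{\max}$ is decided by comparing $I(0)$ with $27/4$, up to the explicit factor $w/\bar\gamma$. This replaces the comparison of $T_n$ with $T_{\min}$.
4. If $T_{\max}$ exists, the bubbles percolate by $0.658\,T_{\max}$. With averaged backreaction, the false vacuum volume then decreases monotonically to zero. Neither statement depends on the order of $T_p$ and $T_{\max}$.
5. If the false vacuum volume is decreasing at $T_p$, then $HR_*(T_p)<0.786\,v_b$.
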